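# A short proof that generic braids have minimal ultra summit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Meneses and Valladares proved that the proportion of braids of length at most $l$ whose ultra summit set is minimal tends to $1$ exponentially fast. We give a short proof that assumes only the basic properties of the Garside normal form. It also yields their description of the centralizer, and lowers the generic cost of computing it from $O(\ell^2n^4\log n)$ to $O(\ell^2n\log n)$.

## 1. Introduction

Fix $n\ge3$. Let $\mathbf B(l)$ be the ball of radius $l$ about $1$ in the braid group $B_n$, with the simple braids as generators. The remaining definitions are recalled in Section 2.

**Theorem A** (González-Meneses–Valladares [GV]). *The proportion of braids in $\mathbf B(l)$ whose ultra summit set is minimal tends to $1$ exponentially fast as $l\to\infty$.*

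The hypothesis $n\ge3$ is implicit in [GV], and is necessary because $B_2=\langle\Delta\rangle$.

### Previous work

The only proof I know of is the one in [GV], from which later work such as [CGS] quotes the theorem. It has two halves.

* The counting half imports the theorem of Caruso and Wiest [CW] that a generic braid has a "non-intrusive" conjugation to a rigid braid. That theorem uses the construction of blocking braids, a separate estimate excluding long cancellations, and Caruso's Perron–Frobenius estimates [C].
* The algebraic half uses Gebhardt's theorems on periodicity of transport and on convexity and connectedness of ultra summit sets [G]. It also uses two theorems of Birman, Gebhardt and González-Meneses: the ultra summit set of a rigid braid of canonical length $>1$ consists of rigid braids [BGG1], and every minimal simple element for $y$ is a prefix of $\iota(y)$ or $\iota(y^{-1})$ [BGG2].

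### What is new

Our proof of Theorem A uses none of these results. Call a braid $x$ **marked** if its initial factors $\iota(x)$ and $\iota(x^{-1})$ are distinct atoms. There are two steps.

1. **A generic braid is conjugate to a marked braid** (Section 3). We do not look for a word that blocks the effect of right multiplication uniformly. We choose the word after seeing the multiplier, which takes a few lines (Lemma 2). Resampling disjoint windows of the normal form then gives the exponential bound.
2. **The elements conjugating a marked braid into its ultra summit set form a grid $\mathbb Z^2$, with the product order** (Section 4). This follows from one extremal argument (Proposition 5). The minimal simple elements are the two unit steps of the grid.

Section 5 reads the centralizer off the grid and gives the faster algorithm.

Several ideas are borrowed. Cutting the normal form near its middle and exchanging the pieces, and the symmetry under inversion, come from [CW]. Looking for an atom and the complement of an atom among the factors is the idea of [GV]. As I recall, the adjacent pair used below already serves in [CW, §6] to control rigid conjugates. Lemma 1 is essentially Caruso's [C] and is reproved for completeness. The map $T$ in Section 4 is Gebhardt's transport [G], written with a fixed base point; compare also [Z].

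## 2. Normal forms

The facts in this section are classical; see [EM] and [E, Chapter 9].

Write $g\preccurlyeq h$ if $g^{-1}h$ is a positive braid. This is a lattice order, with meet $\wedge$. It is invariant under left multiplication, and under right multiplication by powers of the half twist $\Delta$. The *atoms* are $\sigma_1,\dots,\sigma_{n-1}$, and their join is $\Delta$. Put $x^g=g^{-1}xg$. The involution $\tau(x)=x^\Delta$ permutes the atoms.

For a positive braid $g$, let $S(g)$ and $F(g)$ be the sets of atoms that are prefixes and suffixes of $g$, respectively. The *simple* braids are those with $1\preccurlyeq a\preccurlyeq\Delta$. They correspond bijectively to the $n!$ permutations, and $S(a)$ and $F(a)$ correspond to the descents of the permutation and of its inverse.

A *letter* is a simple braid other than $1$ and $\Delta$. The map $\partial a=a^{-1}\Delta$ permutes the letters, and $S(\partial a)$ is the complement of $F(a)$. Make the letters into a directed graph by
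$$a\to b\iff \partial a\wedge b=1\iff S(b)\subseteq F(a).$$

Every braid has a unique *normal form*
$$x=a_1\cdots a_r\Delta^p,\qquad a_1\to\cdots\to a_r .$$
This is the left normal form with the power of $\Delta$ moved to the right. The *canonical length* is $\ell(x)=r$. The integers $\inf x=p$ and $\sup x=p+r$ are the best exponents in $\Delta^p\preccurlyeq x\preccurlyeq\Delta^{p+r}$, so $\inf$ is superadditive and $\sup$ is subadditive. The *initial factor* is $\iota(x)=\Delta\wedge x\Delta^{-p}$. It equals $a_1$, or $1$ if $r=0$.

The normal form of the inverse is
$$x^{-1}=b_1\cdots b_r\Delta^{-p-r},\qquad b_j=\tau^{p+j-1}(\partial a_{r+1-j}).\tag{1}$$
In particular $\iota(x^{-1})=\tau^p(\partial a_r)$. Consequently, if $\ell(x)>0$,
$$\iota(x^{-1})\wedge\iota(h)=1\quad\Longrightarrow\quad \iota(xh)=\iota(x)\ \text{ and }\ \inf(xh)=\inf x+\inf h.\tag{2}$$
Indeed, the hypothesis says that the letters of $x$, followed by those of $\tau^p(h)$, form a path.

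*Cycling* is the map $\mathbf c(x)=x^{\iota(x)}$. It commutes with $\tau$ and does not increase $\ell$. The *super summit set* $SSS(x)$ consists of the conjugates of $x$ of least canonical length. The *ultra summit set* $USS(x)$ is the set of periodic points of $\mathbf c$ in $SSS(x)$. Thus $\mathbf c$ and $\tau$ permute $USS(x)$.

A *minimal simple element* for $y\in USS(x)$ is a $\preccurlyeq$-minimal element among the simple $s\ne1$ with $y^s\in USS(x)$. The set $USS(x)$ is **minimal** if every $y$ in it has $\ell(y)>1$ and has exactly $\iota(y)$ and $\iota(y^{-1})$ as its minimal simple elements. In the language of [GV], these are the unique black arrow and the unique grey arrow at $y$.

## 3. Generic braids have marked conjugates

**Lemma 1.** *Every letter has at least two successors. There is $D\ge1$ such that every letter can be joined to every letter by a path with exactly $D$ edges.*

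*Proof.* If $\sigma_i\in F(a)$ and $|i-j|=1$, then $a\to\sigma_i$ and $a\to\sigma_i\sigma_j\to\sigma_j$. This proves the first claim. It also shows that the set $R$ of letters reachable from every letter contains all atoms. The set $R$ is closed under $\tau$ and under taking successors.

Let $u$ and $v$ be the letters with permutations $(2,4,\dots,1,3,\dots)$ and $(1,3,\dots,2,4,\dots)$, in one-line notation. Each has a single descent, so each is a successor of an atom and lies in $R$. Moreover $F(u)$ consists of the $\sigma_i$ with $i$ odd, and $F(v)$ of those with $i$ even. Hence $u\to\partial v$, and $\partial v\in R$.

Given any letter $b$, take a path from $\partial^{-1}b$ to $v$. Formula (1) turns it into a path from $\partial v$ to $b$ or $\tau(b)$, so $b\in R$. Finally, route all paths through $\sigma_1$ and use the loop $\sigma_1\to\sigma_1$ to equalize their lengths. ∎

Put $K=2D$. A *filling* between letters $a$ and $b$ is a word $w=w_1\cdots w_K$ with $a\to w_1\to\cdots\to w_K\to b$. The *marker* is the two-letter path $\Delta\sigma_1^{-1}\to\sigma_2$. By Lemma 1, between any two letters there is a filling whose two middle letters are the marker.

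**Lemma 2.** *For all letters $a,b$ and every braid $h$, some filling $w$ between $a$ and $b$ satisfies $\iota(wh)=w_1$.*

*Proof.* Choose a path $\sigma_1=w_{D+1}\to\cdots\to w_K\to b$ and put $f=w_{D+1}\cdots w_Kh$. Right multiplication by $\Delta^{\pm1}$ does not change initial factors, so we may assume $\inf f=0$.

We first arrange that $S(w_{D+1})\subseteq S(f)$. This already holds if $\sigma_1\preccurlyeq f$. Otherwise replace $w_{D+1}$ by $\sigma_2\sigma_1$, which has the same successors as $\sigma_1$. Then $f$ is replaced by $\sigma_2f$, and $S(\sigma_2\sigma_1)=\{\sigma_2\}\subseteq S(\sigma_2f)$. The infimum is still $0$, since $\Delta\preccurlyeq\sigma_2f$ would give $\sigma_2\sigma_1\preccurlyeq\sigma_2f$, that is, $\sigma_1\preccurlyeq f$.

As $\inf f=0$, some atom $s$ is not a prefix of $f$, and hence not of $w_{D+1}$. Put $w_D=\Delta s^{-1}$, so that $\partial w_D=s$, and choose a path $a\to w_1\to\cdots\to w_D$. Then $w_D\to w_{D+1}$, and (2) gives $\iota(w_1\cdots w_Df)=w_1$. ∎

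Let $B^{p,r}$ be the set of braids of infimum $p$ and canonical length $r$. For $x=a_1\cdots a_r\Delta^p$ in this set, put
$$x_k=x^{a_1\cdots a_k}=a_{k+1}\cdots a_r\Delta^pa_1\cdots a_k .$$
Call $k$ *central* if $t<k<2t$, where $t=\lfloor r/3\rfloor$. Put $q=1-(n!)^{-K}$.

**Proposition 3.** *Let $x$ be uniformly distributed in $B^{p,r}$, and let $m=\lfloor r/(3K)\rfloor$. With probability at least $1-(2r+1)q^m$, the pair $(a_k,a_{k+1})$ is the marker for some central $k$, and $x_k$ is marked for every such $k$.*

*Proof.* We may assume $m\ge1$. Note that $mK\le t$.

A *window* is a set of $K$ consecutive positions in $\{2,\dots,r-1\}$. Given all the letters outside a window, its content is uniformly distributed over the fillings between its two neighbours. So each filling has conditional probability at least $1-q$.

The positions $t+1,\dots,2t$ contain $m$ disjoint windows. Each contains the marker with probability at least $1-q$, whatever lies outside it. Hence the probability that no central $k$ carries the marker is at most $q^m$.

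Next we show that
$$\Pr[\iota(x_k)\ne a_{k+1}]\le q^m\qquad\text{whenever }1\le k<r-mK.\tag{3}$$
For $k<i\le r$, put $h_i=a_i\cdots a_r\Delta^pa_1\cdots a_k$, and let $A_i$ be the event $\iota(h_i)\ne a_i$. If $\iota(h_{i+1})=a_{i+1}$, then $\iota(h_i)=a_i$ by (2). So $A_i\subseteq A_{i+1}$.

Suppose $i+K\le r$, and condition on the letters outside the window $\{i,\dots,i+K-1\}$. These determine $h_{i+K}$ and whether $A_{i+K}$ occurs. By Lemma 2 with $h=h_{i+K}$, at least one filling makes $A_i$ fail. Therefore
$$\Pr[A_i]=\Pr[A_i\cap A_{i+K}]\le q\Pr[A_{i+K}].$$
Applying this $m$ times, starting from $i=k+1$, proves (3).

Inversion is a bijection $B^{p,r}\to B^{-p-r,r}$, so (3) applies to $x^{-1}$ too. In the notation of (1), with $e=p+r-k$, we have $b_1\cdots b_{r-k}=x^{-1}a_1\cdots a_k\Delta^e$. Hence
$$(x^{-1})_{r-k}=\tau^e(x_k^{-1}),\qquad b_{r-k+1}=\tau^e(\partial a_k).$$
If $k$ is central, then both $k$ and $r-k$ lie in the range of (3). So, outside an event of probability at most $2rq^m$, every central $k$ satisfies
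$$\iota(x_k)=a_{k+1},\qquad \iota(x_k^{-1})=\partial a_k .$$
At a marker, these two factors are $\sigma_2$ and $\sigma_1$. ∎

## 4. The ultra summit set of a marked braid

In this section $x=a_1\cdots a_r\Delta^p$ is *rigid*, which means that $r>0$ and $\iota(x)\wedge\iota(x^{-1})=1$. Marked braids are rigid. We want to determine
$$U=\{g\in B_n: x^g\in USS(x)\}.$$

### The grid

Extend the letters to all $i\in\mathbb Z$ by $a_{i+r}=\tau^p(a_i)$. Rigidity says that $a_0\to a_1$, so $a_i\to a_{i+1}$ for all $i$. Define $P_i$ for $i\in\mathbb Z$ by $P_0=1$ and $P_i=P_{i-1}a_i$. Induction in both directions gives $xP_i=P_{i+r}\Delta^p$. Hence
$$x_i:=x^{P_i}=a_{i+1}\cdots a_{i+r}\Delta^p$$
in normal form. Thus $\iota(x_i)=a_{i+1}$, $\iota(x_i^{-1})=\partial a_i$, $\mathbf c(x_i)=x_{i+1}$ and $x_{i+r}=\tau^p(x_i)$.

Also $x^m=P_{mr}\Delta^{mp}$. For any conjugate $y=x^g$ and all $m>0$, this gives
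$$mp=\inf(gy^mg^{-1})\ge m\inf y+\inf g+\inf g^{-1},$$
so $\inf y\le p$. In the same way $\sup y\ge p+r$. Therefore $SSS(x)$ consists of the conjugates $y$ with $\Delta^p\preccurlyeq y\preccurlyeq\Delta^{p+r}$, and all of these have infimum $p$ and canonical length $r$.

For $(i,j)\in\mathbb Z^2$ put
$$E(i,j)=P_{i-j}\Delta^j .$$
The braid $y=x^{E(i,j)}=\tau^j(x_{i-j})$ has canonical length $r$ and is fixed by $\mathbf c^{2r}$. So $E(i,j)\in U$. The formulas for $\iota(x_i^{\pm1})$ give
$$E(i,j)\,\iota(y)=E(i+1,j),\qquad E(i,j)\,\iota(y^{-1})=E(i,j+1).\tag{4}$$
Since $\inf(P_k^{-1}P_{k'})=\min(0,k'-k)$, the infimum of $E(i,j)^{-1}E(i',j')$ is $\min(i'-i,\,j'-j)$. Hence
$$E(i,j)\preccurlyeq E(i',j')\iff i\le i'\text{ and }j\le j'.\tag{5}$$

### Cycling is monotone

Define $T:B_n\to B_n$ by
$$T(g)=g\Delta\wedge xg\Delta^{-p}.$$
This map visibly preserves $\preccurlyeq$ and $\wedge$. If $x^g\in SSS(x)$, then
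$$T(g)=g\,(\Delta\wedge x^g\Delta^{-p})=g\,\iota(x^g),\qquad\text{so}\qquad x^{T(g)}=\mathbf c(x^g).$$
In particular $T(U)\subseteq U$, and $T(E(i,j))=E(i+1,j)$ by (4).

The map $T$ is injective on $U$. Indeed, $\mathbf c$ permutes $USS(x)$, so $T(g)$ determines $x^g$, and hence determines $g=T(g)\,\iota(x^g)^{-1}$.

### There are no other conjugators

Consider the following condition on $x$:
$$\text{if } g\in U \text{ and } 1\prec g,\text{ then } \iota(x)\preccurlyeq g\ \text{ or }\ \iota(x^{-1})\preccurlyeq g.\tag{$*$}$$
If it holds for $x$, then it holds for $\tau(x)$, by symmetry.

**Lemma 4.** *Every marked braid satisfies $(*)$.*

*Proof.* Let $g\in U$ with $1\prec g$, and suppose that the atom $\iota(x^{-1})$ is not a prefix of $g$. Then $\inf g=0$ and $\iota(x^{-1})\wedge\iota(g)=1$. So (2) gives $\Delta\wedge xg\Delta^{-p}=\iota(x)$. On the other hand, $\inf(x^g)=p$ gives $g\preccurlyeq xg\Delta^{-p}$. Therefore
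$$1\prec\Delta\wedge g\preccurlyeq\iota(x).$$
Since $\iota(x)$ is an atom, $\iota(x)=\Delta\wedge g\preccurlyeq g$. ∎

**Proposition 5.** *If $x$ is rigid and satisfies $(*)$, then $U=E(\mathbb Z^2)$.*

*Proof.* Let $g\in U$, and put
$$I=\{(i,j): E(i+m,j)\preccurlyeq T^m(g)\text{ for some }m\ge0\}.$$
As $T$ is monotone, such an inequality persists for all larger $m$.

Choose $N$ with $E(-N,-N)=\Delta^{-N}\preccurlyeq g\preccurlyeq\Delta^N=E(N,N)$. Then $(-N,-N)\in I$. Also $T^m(g)\preccurlyeq E(N+m,N)$ for all $m\ge0$, so (5) shows that $i,j\le N$ on $I$. We can therefore choose $(i,j)\in I$ with $i+j$ maximal.

Take $m$ such that $e:=E(i+m,j)\preccurlyeq T^m(g)$ and $r$ divides $i+m-j$. Then $x^e$ is $x$ or $\tau(x)$, so it satisfies $(*)$. Suppose $e\ne T^m(g)$. Apply $(*)$ to $x^e$ and the conjugator $e^{-1}T^m(g)$. By (4),
$$E(i+m+1,j)\preccurlyeq T^m(g)\quad\text{or}\quad E(i+m,j+1)\preccurlyeq T^m(g).$$
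So $(i+1,j)$ or $(i,j+1)$ lies in $I$, contradicting maximality.

Hence $T^m(g)=e=T^m(E(i,j))$, and injectivity on $U$ gives $g=E(i,j)$. ∎

### Proof of Theorem A

Let $x$ be marked. Then $r>1$, since otherwise $\Delta=a_1\,\partial a_1$ would be a product of two atoms. By Lemma 4 and Proposition 5, every $y\in USS(x)$ has the form $x^{E(i,j)}$, and $y^s\in USS(x)$ exactly when $E(i,j)s\in E(\mathbb Z^2)$. By (5) and (4), the minimal such $s\succ1$ are $\iota(y)$ and $\iota(y^{-1})$. So $USS(x)$ is minimal.

The ultra summit set depends only on the conjugacy class, so it remains to count the braids in $\mathbf B(l)$ with no marked conjugate. A product of $\alpha$ simple braids and $\beta$ inverses of simple braids, in any order, has $-\beta\le\inf\le\sup\le\alpha$. Hence
$$B^{0,l}\subseteq\mathbf B(l)\subseteq\bigcup_{|p|\le l,\ 0\le r\le l}B^{p,r}.$$
Every letter has at least two successors, so $|B^{p,r}|\le2^{r-l}|B^{0,l}|$ for $r\le l$.

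Put $\theta=q^{1/(3K)}$, so that $\frac12\le q\le\theta<1$. By Proposition 3, the proportion of braids in $\mathbf B(l)$ with no marked conjugate is at most
$$(2l+1)\sum_{r=0}^{l}2^{r-l}(2r+1)\,q^{\lfloor r/(3K)\rfloor}\ \le\ 2(2l+1)^3\,\theta^{\,l}.\tag{6}$$
This tends to $0$ exponentially fast. ∎

## 5. Centralizers

The proof of Theorem A is complete. We now recover the other main results of [GV], for every rigid braid with minimal ultra summit set, marked or not. We keep the notation of Section 4.

**Theorem B** ([GV]). *Let $x$ be rigid with $USS(x)$ minimal. Let $\mathcal O$ be its cycling orbit, let $k=|\mathcal O|$, and put $PC(x)=a_1\cdots a_k$. Then $USS(x)=\mathcal O\cup\tau(\mathcal O)$, and the centralizer $Z(x)$ is free abelian with the following basis:*

1. *$PC(x)$ and $\Delta^2$, if there are two orbits;*
2. *$PC(x)$ and $\Delta$, if $\tau(x)=x$;*
3. *$a_1\cdots a_{k/2}\Delta^{-1}$ and $\Delta^2$, if there is one orbit and $\tau(x)\ne x$. In this case $k$ is even.*

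*Proof.* We first check $(*)$. Let $g\in U$ with $1\prec g\preccurlyeq\Delta^N$, and put $h=g\wedge\Delta\neq1$. It suffices to show $h\in U$, for then $h$ has a minimal simple element as a prefix, and that element is $\iota(x)$ or $\iota(x^{-1})$.

This is a case of Gebhardt's convexity theorem [G]; here is a proof. The element $z=P_{2r}=x^2\Delta^{-2p}$ commutes with $x$, so left multiplication by $z$ commutes with $T$. The map $\Phi=z^{-1}T^{2r}$ preserves meets, fixes every power of $\Delta$, and maps $U$ injectively into itself. It therefore permutes the finite set $U\cap[1,\Delta^N]$. So some power $\Phi^m$ with $m\ge1$ fixes $g$, and hence fixes $h$.

The inequalities $f\Delta^p\preccurlyeq xf\preccurlyeq f\Delta^{p+r}$ hold for $f=g$ and $f=\Delta$, and therefore for their meet $h$. Thus $x^h\in SSS(x)$. Now $T^{2rm}(h)=z^mh$ gives $\mathbf c^{2rm}(x^h)=x^h$, so $h\in U$.

Proposition 5 now gives $U=\{P_i\Delta^j: i,j\in\mathbb Z\}$. Hence $USS(x)=\mathcal O\cup\tau(\mathcal O)$ and
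$$Z(x)=\{P_i\Delta^j: x_i=\tau^j(x)\}.$$

Let $d\le r$ be the least positive integer with $x_d\in\{x,\tau(x)\}$. Put $\varepsilon=0$ if $x_d=x$, and $\varepsilon=1$ otherwise. Let $w=P_d\Delta^{-\varepsilon}\in Z(x)$. Since $\mathbf c$ and $\tau$ are commuting permutations of $USS(x)$, we have $x_{i+d}=\tau^\varepsilon(x_i)$ for all $i$. So $a_{i+d}=\tau^\varepsilon(a_i)$, and
$$wP_i=P_{i+d}\Delta^{-\varepsilon}.$$
After left multiplication by a power of $w$, any element of $Z(x)$ thus becomes $P_i\Delta^j$ with $0\le i<d$. Minimality of $d$ forces $i=0$. So $Z(x)=\langle w,\delta\rangle$, where $\delta=\Delta$ if $\tau(x)=x$, and $\delta=\Delta^2$ otherwise.

The two generators commute: $\Delta^2$ is central, and if $\tau(x)=x$ then $\tau$ fixes every $a_i$. They are independent because $\ell(w^i\delta^j)=|i|d$ and $\delta$ has infinite order.

In cases 1 and 2 we have $d=k$ and $\varepsilon=0$. In case 3 we have $d<k$, $\varepsilon=1$ and $x_{2d}=x$, so $k=2d$. ∎

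The next statement improves the bound $O(\ell^2n^4\log n)$ of [GV]. The input format, cost model and notion of genericity are the same.

**Corollary C.** *There is an algorithm that computes generators of $Z(x)$ from the normal form of $x\in B_n$, with generic-case complexity $O(\ell^2n\log n)$, where $\ell=\ell(x)$. In the generic case it returns a minimal generating set.*

*Proof.* Since $\Delta^2$ is central, only the parity of $\inf x$ matters. Proceed as follows.

1. Find a central index $j$ such that $(a_j,a_{j+1})$ is the marker. Put $g=a_1\cdots a_j$.
2. Compute the normal form of $y=x^g$ and check that $y$ is marked.
3. Compare the successive cyclings of $y$ with $y$ and $\tau(y)$ to find the elements $w,\delta$ associated with $y$ in the proof of Theorem B. Return $gwg^{-1}$ and $g\delta g^{-1}$.

If step 1 or 2 fails, run the general algorithm of Franco and González-Meneses [FG] instead. By Proposition 3, the proportion of $\mathbf B(l)$ on which this happens is bounded by (6). Otherwise the output is a basis of $Z(x)\cong\mathbb Z^2$.

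The normal form of a product of $O(\ell)$ simple braids and their inverses can be computed in time $O(\ell^2n\log n)$ [E, §9.5], and we compute a bounded number of these. Step 3 also makes at most $\ell$ cyclings of a rigid braid and $O(\ell)$ comparisons, each costing $O(\ell n\log n)$. ∎

**Remark.** In the proofs of Theorems A and B, permutations were used only to show that the graph of letters is strongly connected. Gebhardt and Tawn [GT] proved this for every irreducible Artin–Tits group of spherical type and rank at least $2$. With their result, both proofs apply to all these groups. Take for $\sigma_1,\sigma_2$ any two non-commuting atoms, read "$|i-j|=1$" as "$\sigma_i$ and $\sigma_j$ do not commute", and replace $n!$ by the order of the Coxeter group.

## References

[BGG1] J. S. Birman, V. Gebhardt, J. González-Meneses, *Conjugacy in Garside groups I: cyclings, powers and rigidity*, Groups Geom. Dyn. 1 (2007), 221–279.

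[BGG2] J. S. Birman, V. Gebhardt, J. González-Meneses, *Conjugacy in Garside groups II: structure of the ultra summit set*, Groups Geom. Dyn. 2 (2008), 13–61.

[C] S. Caruso, *On the genericity of pseudo-Anosov braids I: rigid braids*, Groups Geom. Dyn. 11 (2017), 533–547.

[CGS] M. Cumplido, J. González-Meneses, M. Silvero, *The root extraction problem for generic braids*, Symmetry 11 (2019), 1327.

[CW] S. Caruso, B. Wiest, *On the genericity of pseudo-Anosov braids II: conjugations to rigid braids*, Groups Geom. Dyn. 11 (2017), 549–565.

[E] D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson, W. P. Thurston, *Word Processing in Groups*, Jones and Bartlett, 1992.

[EM] E. A. Elrifai, H. R. Morton, *Algorithms for positive braids*, Quart. J. Math. Oxford 45 (1994), 479–497.

[FG] N. Franco, J. González-Meneses, *Computation of centralizers in braid groups and Garside groups*, Rev. Mat. Iberoamericana 19 (2003), 367–384.

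[G] V. Gebhardt, *A new approach to the conjugacy problem in Garside groups*, J. Algebra 292 (2005), 282–302.

[GT] V. Gebhardt, S. Tawn, *On the penetration distance in Garside monoids*, arXiv:1403.2669.

[GV] J. González-Meneses, D. Valladares, *On the centralizer of generic braids*, arXiv:1802.04897.

[Z] H. Zheng, *General cycling operations in Garside groups*, arXiv:math/0605741.
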